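# Optimal pump cost of a photon-photon phase gate in a photonic molecule with arbitrarily weak $\chi^{(2)}$ nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic photon-photon gates in $\chi^{(2)}$ microresonators have errors of order $\kappa/g$, where $\kappa$ is the loss rate and $g$ the single-photon coupling, so they call for strong coupling. We determine how much laser light is needed to do without it. A photonic molecule with one nonlinear ring, operated by coherent pulses and fast passive optics, performs a controlled-$Z$ gate with any error $\varepsilon$ at any $g<\kappa$. It uses at most $C_\eta(\kappa/g)^6\varepsilon^{-6-\eta}$ pump photons, for every $\eta>0$. No measurement, post-selection or external squeezer is involved, and the error includes the loss of every mode and the quantum noise of the pumps. We also prove that the sixth power is optimal. In a molecule with a fixed number of modes, every such protocol that reaches 99% fidelity needs at least of order $(\kappa/g)^6/\ln^6(\kappa/g)$ photons, whatever its duration.

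---

*Introduction.-* A deterministic two-qubit gate is the main missing element of integrated quantum photonics. Linear optics gives probabilistic gates [1], and a local nonlinearity acting on traveling pulses spoils their spectra [2]. Li *et al.* [3] and Heuck *et al.* [4] overcame the spectral problem with $\chi^{(2)}$ resonators whose coupling to the waveguide can be switched. Their gates are limited by loss. Reference [3] predicts a post-selected fidelity of 99% at $g/\kappa\sim100$. Reference [4] finds an unconditional error of 5.5 times the ratio of loss rate to coupling. Temporal trapping [5] would increase $g$ but keeps this scaling, and microring experiments report $g/\kappa\sim10^{-2}$ [6,7].

Strong fields can compensate for a weak nonlinearity. In a Kerr cavity, a large displacement allows Fock-state preparation and single-mode control despite loss [8,9]. Squeezing also amplifies a nonlinearity more than it amplifies loss [10]. Yanagimoto *et al.* [11] used this to obtain a cubic interaction from a $\chi^{(2)}$ medium. Tiwari *et al.* [12,13] combined it with Hamiltonian amplification [14] to obtain a loss-tolerant cross-Kerr gate.

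An important cost is left out of these squeezing schemes, in which the squeezers are external and ideal. On a chip, squeezing comes from the same weak nonlinearity as the gate. It takes time, during which the increasingly fragile state decays, and it is powered by a pump with its own quantum noise. Nor does displacement alone help, since it leaves the cubic term of a $\chi^{(2)}$ Hamiltonian unchanged. To our knowledge, neither a $\chi^{(2)}$ gate that accounts for these effects nor a lower bound on its pump cost has been given.

In this work, we give both, and they match up to a logarithmic factor. One lossy ring serves in turn as squeezer, frequency converter and nonlinear element. At fixed accuracy the resulting controlled-$Z$ ($CZ$) gate consumes $O[(\kappa/g)^6]$ laser photons, and no other pulse sequence has a smaller exponent. Full proofs are in the Supplementary Material (SM).

*Pumped photonic molecule.-* Consider $M$ cavity modes $a_j=(x_j+ip_j)/\sqrt2$, each in the fundamental or the second-harmonic band. In the rotating frame ($\hbar=1$),

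$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa\sum_j\mathcal D[a_j]\rho,\qquad H=\sum_{i,j,k} g_{ijk}\,a_ia_ja_k^\dagger+\mathrm{h.c.} \tag{1}$$

Here $\mathcal D[a]\rho=2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a$. Modes $i,j$ are fundamental, mode $k$ is harmonic, and $|g_{ijk}|\le g$. All modes are lossy, including those used for storage. We write $\mu=\max(1,\kappa/g)$.

The control is the fast limit of electro-optic couplers and over-coupled antennas [3,15]. A *passive operation* is an instantaneous linear-optical unitary that does not mix the two bands. It acts on the cavity modes and on finitely many fresh waveguide modes in coherent states, which are then discarded. A *protocol* is a finite sequence of passive operations and waiting intervals. Its *cost* $N$ is the total mean photon number of all the injected coherent states.

The molecule starts empty and may be pumped before the signal arrives. At a known time, two qubits with zero or one photon each are swapped into two fundamental modes. The output is taken from two such modes at the end. The *error* $\varepsilon$ is the largest trace distance from the ideal $CZ$ output, over all inputs, including those entangled with a reference. This covers dual-rail qubits whose other rails bypass the device. The worst-case fidelity $F$ obeys $1-F\le\varepsilon\le\sqrt{1-F}$.

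*CZ gate.-* The gate uses seven modes. Four linear storage modes $s_1,\dots,s_4$ lie in the fundamental band, and a nonlinear ring has

$$H=g(abc^\dagger+\mathrm{h.c.})=\frac{g}{\sqrt2}\,(x_ax_bx_c-p_ap_bx_c+x_ap_bp_c+p_ax_bp_c). \tag{2}$$

A pump in $c$ squeezes $a$ and $b$. A pump in $b$ exchanges $a$ and $c$. With these two processes we stretch three stored modes as $x\to\lambda x$, $p\to p/\lambda$, and load them into $a$, $b$ and $c$. As in Ref. [11], the first term of Eq. (2) then grows as $\lambda^3$, while decoherence grows only as $\lambda^2$. Waiting briefly and undoing the stretch gives $U(\theta)=e^{-i\theta x_1x_2x_3}$ on the storage modes.

The stretch is built from successive doublings, with pump amplitudes that increase geometrically up to $\alpha$. Loss and pump noise during these steps contribute an error $O(\mu\lambda^2/\alpha)$, and the cubic stage contributes $O(\theta\mu/\lambda)$.

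Phase shifts turn $x_1x_2x_3$ into each of the four terms of $h=s_1s_2s_3^\dagger+\mathrm{h.c.}$ A product formula [16,17] therefore rebuilds three-wave mixing among the storage modes, now much faster than their decay. One Rabi cycle $|110\rangle\to|001\rangle\to-|110\rangle$ is a $CZ$ gate [18]. With $L$ rounds of a formula of order $2m$, we obtain (SM, Sec. II)

$$\varepsilon\le C_m\left(\frac1{L^{2m}}+\frac\mu\lambda+\frac{L\mu\lambda^2}{\alpha}\right),\qquad N\le C_mL\alpha^2 . \tag{3}$$

The second term requires $\lambda\sim\mu/\varepsilon$. The third then requires $\alpha\sim L(\mu/\varepsilon)^3$.

**Theorem 1.** *For every $\eta>0$ there is a constant $C_\eta$ such that, for all $g,\kappa>0$ and $0<\varepsilon<1$, the seven-mode molecule performs a $CZ$ gate with error at most $\varepsilon$ and cost*

$$N\le C_\eta\,\mu^6\,\varepsilon^{-6-\eta}. \tag{4}$$

The error floor of Refs. [3–5] is thus absent. For any fixed device, the unconditional error falls as $N^{-1/(6+\eta)}$.

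*Minimum pump cost.-* Other protocols might prepare ancillas in advance, exploit chaotic dynamics, or accumulate a small effect over a long time. None of these lowers the exponent.

**Theorem 2.** *For every $M$ there are constants $c_M>0$ and $\mu_M$ such that, for $\kappa/g\ge\mu_M$, every protocol in any $M$-mode molecule with $\varepsilon\le0.1$ has cost*

$$N\ge c_M\,\frac{(\kappa/g)^6}{\ln^6(\kappa/g)}. \tag{5}$$

*This includes every gate with $F\ge99\%$.*

For fixed $\varepsilon\le0.1$ and $M\ge7$, the least possible cost therefore satisfies

$$\lim_{\kappa/g\to\infty}\frac{\ln N_{\min}}{\ln(\kappa/g)}=6 . \tag{6}$$

The origin of Eq. (5) is visible in the Wigner function. A field of $N$ photons compresses phase space at a rate of at most about $g\sqrt N$. Diffusion from the loss then blurs all features below a width $\sigma$, with $\sigma^2\sim\kappa/(g\sqrt N)$. The only nonclassical term of the Wigner equation has size $g/\sigma^3$. It competes with the diffusion $\kappa/\sigma^2$ only if $\sigma\lesssim g/\kappa$, that is, if $N\gtrsim(\kappa/g)^6$.

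This balance is the $\hbar^{4/3}$ threshold for quantum-classical correspondence, with $\hbar\sim1/N$. Hernández, Ranard and Riedel established that threshold using mixtures of Gaussian wave packets [19] and showed that it is sharp [20]. We borrow their wave-packet picture. Their estimates concern Gaussian mixtures and accumulate at a rate that is only polynomially small, whereas we must treat single-photon inputs, unbounded control rates and arbitrary durations. We therefore use packets narrower than the vacuum and expand their evolution to an order that grows with $\mu$. Below the cost (5), the whole protocol then acts on Wigner functions as a classical stochastic map, up to a vanishing error (SM, Sec. III).

A stochastic map cannot increase the $L^1$ norm of a Wigner function, a fact familiar from the resource theory of negativity [21]. The $CZ$ gate maps $\sigma_x\otimes\sigma_z$ to $\sigma_x\otimes I$, which increases this norm by the factor $e/2$. Below the cost (5), the error is consequently at least $(1-2/e)/\sqrt{2\pi}\approx0.105$ as $\mu\to\infty$.

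*Discussion.-* Equation (6) sets the exchange rate between device quality and laser light. A factor of two in $g/\kappa$ is worth a factor of 64 in photons. The results are asymptotic and we have not evaluated the constants. Since $(\kappa/g)^6=10^{12}$ at $g/\kappa=10^{-2}$, we do not claim that the gate is practical in such rings.

Both theorems concern the model (1), which omits Kerr and thermal effects, technical laser noise and corrections to the rotating-wave approximation. Theorem 1 treats passive operations as instantaneous. It does not include the capture and release of traveling pulses, which are linear processes analyzed in Refs. [3,4]. It also holds for unequal loss rates, with $\kappa$ the largest.

Theorem 2 is uniform in the number of operations. It therefore extends to their limits, namely continuous modulation, continuous driving and unequal loss rates, with $\kappa$ now the smallest. It also survives any fixed amount of squeezing of the injected pulses. It does not cover measurement with feedforward, non-Gaussian ancilla light, externally powered conversion between the bands, or a number of modes that grows with $\kappa/g$. The logarithmic gap and the optimal dependence on $\varepsilon$ remain open.

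*Conclusion.-* A $\chi^{(2)}$ photonic molecule with fast passive control can perform an arbitrarily accurate deterministic $CZ$ gate at any coupling strength, using laser pulses as its only optical resource. At weak coupling, the necessary and sufficient number of pump photons is $(\kappa/g)^6$, up to a logarithmic factor.

---

# SUPPLEMENTARY MATERIAL

## I. Dynamics of the lossy photonic molecule

Let $\hat E=\sum_jw_ja_j^\dagger a_j$, with $w_j=1$ in the fundamental band and $w_j=2$ in the harmonic band. The Hamiltonian conserves $\hat E$, and loss only lowers it. For each $n$, the operators supported on $\hat E\le n$ thus form a finite-dimensional invariant space. By density, Eq. (1) defines a semigroup of quantum channels.

Operators with Schwartz Wigner functions have Fock matrix elements that decay faster than any power. Truncation shows that they lie in the domain of $\mathcal L$. For a smooth Hermitian family $\tilde\rho(s)$ of such operators, we differentiate $e^{(t-s)\mathcal L}\tilde\rho(s)$ and use the contractivity of channels:

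$$\|e^{t\mathcal L}\tilde\rho(0)-\tilde\rho(t)\|_1\le\int_0^t\|\mathcal L\tilde\rho(s)-\partial_s\tilde\rho(s)\|_1\,ds. \tag{S1}$$

Contractivity also shows that the errors of successive stages add, with each evaluated on the approximate state. No moment of the exact state has to be estimated.

## II. Controlled-$Z$ gate in the pumped molecule

In this section $C$ denotes absolute constants. We write $\|\varphi\|_*=\|(\hat n+1)^{3/2}\varphi\|$, where $\hat n$ is the total photon number of the seven modes. States may include a reference system.

### A. Squeezing and frequency conversion

Let $\psi$ be obtained from a unit vector $\varphi$ by a Gaussian unitary without displacement, whose symplectic matrix has norm at most $\Lambda$. Transforming the quadratures shows that every monomial $Y$ of degree $d\le3$ in them obeys $\|Y\psi\|\le C\Lambda^d\|\varphi\|_*$. In particular,

$$\big\|\mathcal D[a_j](|\psi\rangle\langle\psi|)\big\|_1\le2\|a_j\psi\|^2+2\|a_j^\dagger a_j\psi\|\le C\Lambda^2\|\varphi\|_* . \tag{S2}$$

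A *pumped step* swaps a coherent state $|\beta\rangle$ into $c$ or $b$, waits for a time $t$, and replaces that mode by vacuum. Its cost is $|\beta|^2$. In the frame displaced by $\beta(s)=\beta e^{-\kappa s}$, the dissipator keeps its form and the Hamiltonian is $H+H_{\rm p}(s)$, with

$$H_{\rm p}=g[\beta^*(s)\,ab+\mathrm{h.c.}]\quad(\text{pump in }c),\qquad H_{\rm p}=g[\beta(s)\,ac^\dagger+\mathrm{h.c.}]\quad(\text{pump in }b). \tag{S3}$$

We take the approximate state $\psi(s)$ to evolve under $H_{\rm p}$ alone, with the displaced pump mode in vacuum. Only the term of $H$ that creates a pump photon acts on this state, so $\|H\psi\|\le Cg\Lambda^2\|\varphi\|_*$. This term contains all pump fluctuations and depletion.

The pulse area is $r=g|\beta|(1-e^{-\kappa t})/\kappa$. If $|\beta|\ge4\mu$, any $r\le\pi/2$ is reached with $t\le\pi/(g|\beta|)$. By Eqs. (S1) and (S2), the error of the step is at most

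$$C(g+\kappa)\Lambda^2t\,\|\varphi\|_*\le C\,\frac{\mu\Lambda^2}{|\beta|}\,\|\varphi\|_* , \tag{S4}$$

where $\Lambda$ bounds the stretch of all modes throughout the step. We use two kinds of step.

*Doubling.* Load two storage modes $u,v$ into the ring so that $a=(u+iv)/\sqrt2$ and $b=(u-iv)/\sqrt2$. Then $ab=(u^2+v^2)/2$. A pump $\beta=i|\beta|$ in $c$ gives $\dot u=g|\beta(s)|u^\dagger$, and likewise for $v$. At $r=\ln2$, both modes have undergone $x\to2x$, $p\to p/2$, and we return them to storage. The opposite pump phase gives the inverse.

*Conversion.* A pump $\beta=i|\beta|$ in $b$ gives $\dot c=g|\beta(s)|a$ and $\dot a=-g|\beta(s)|c$. At $r=\pi/2$, the state of $a$ has moved to $c$. The opposite pump phase again gives the inverse.

### B. Cubic gate

Let $\lambda=2^J$ with $J\ge1$, and let $\alpha\ge2\mu\lambda$. For $\theta\ge0$, the following sequence approximates $U(\theta)=e^{-i\theta x_1x_2x_3}$.

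1. For $j=1,\dots,J$, double the pair $(s_1,s_2)$ and then the pair $(s_3,s_4)$, using pump amplitude $\alpha_j=2^{j-J}\alpha$. Mode $s_4$ only completes the second pair.
2. Swap $s_3$ into $a$ and convert it to $c$ with pump amplitude $\alpha$. Then swap $s_1,s_2$ into $a,b$.
3. Wait for a time $\sqrt2\,\theta/(g\lambda^3)$.
4. Undo steps 2 and 1 in reverse order.

All pump amplitudes are at least $2\alpha/\lambda\ge4\mu$. The cost is at most $4\sum_j\alpha_j^2+2\alpha^2\le8\alpha^2$.

Let $\varphi$ be the input, with the ring empty, and put $B=\max_{0\le s\le\theta}\|U(s)\varphi\|_*$. At level $j$ we have $\Lambda\le2^j$. By Eq. (S4), the pumped steps contribute at most

$$CB\mu\Big(\sum_{j=1}^J\frac{4^j}{\alpha_j}+\frac{\lambda^2}{\alpha}\Big)\le CB\,\frac{\mu\lambda^2}{\alpha}. \tag{S5}$$

In step 3, the Hamiltonian written in the unstretched variables is

$$\frac g{\sqrt2}\Big[\lambda^3x_1x_2x_3+\lambda^{-1}(-p_1p_2x_3+x_1p_2p_3+p_1x_2p_3)\Big]. \tag{S6}$$

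The first term generates $U(\theta)$ exactly. The remaining terms and the loss contribute at most $CB(g/\lambda+\kappa\lambda^2)$ to the integrand of Eq. (S1). Their integral is at most $CB\theta(\lambda^{-4}+\mu/\lambda)$. The total trace-norm error of the cubic gate is therefore at most

$$CB\left(\frac{\mu\lambda^2}{\alpha}+\frac{\theta\mu}{\lambda}\right). \tag{S7}$$

### C. Rabi cycle and proof of Theorem 1

The qubits enter $s_1$ and $s_2$. The operator $h=s_1s_2s_3^\dagger+\mathrm{h.c.}$ annihilates $|000\rangle$, $|100\rangle$ and $|010\rangle$, and exchanges $|110\rangle$ with $|001\rangle$. The span $\mathcal V$ of these five states is invariant. On the qubits, $e^{-i\pi h}$ is $CZ$ and returns $s_3$ to vacuum.

Write $h=\sum_{i=1}^4h_i$ as in Eq. (2). For real $t$, each $e^{-ith_i}$ is $U(|t|/\sqrt2)$ conjugated by phase shifts that are multiples of $\pi/2$. Suzuki's theorem [17] provides, for every $m$, a finite product

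$$S_m(t)=\prod_\nu e^{-ic_\nu t\,h_{i_\nu}}$$

whose formal Taylor series agrees with that of $e^{-ith}$ through order $t^{2m}$. The real coefficients $c_\nu$ and the number of factors depend only on $m$.

Phase shifts and multiplication by $e^{-isx_1x_2x_3}$ act continuously on Schwartz wave functions, and the latter is smooth in $s$. For unit $\varphi\in\mathcal V$ and $0\le t\le\pi$, this has two consequences. First, all intermediate states in $S_m(t)\varphi$ have $\|\cdot\|_*\le C_m$. Second, $S_m(t)\varphi$ is smooth in $t$, with the derivatives given by the formal series, so Taylor's theorem gives

$$\|S_m(t)\varphi-e^{-ith}\varphi\|\le C_mt^{2m+1}. \tag{S8}$$

Both are bounds on linear maps from $\mathcal V$, so they also hold with a reference attached.

We apply $S_m(\pi/L)$ a total of $L$ times, realizing each factor as in Sec. II B. The ideal state at the start of each round lies in $\mathcal V$. By Eqs. (S7) and (S8), one round has error at most

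$$C_m\left(L^{-2m-1}+\frac{\mu}{L\lambda}+\frac{\mu\lambda^2}{\alpha}\right)$$

and cost at most $C_m\alpha^2$. Summing over the rounds gives Eq. (3), where we may take $C_m\ge1$.

Given a target error $\varepsilon$, let $\lambda$ be the smallest power of two that is at least $3C_m\mu/\varepsilon$, and set

$$L=\big\lceil(3C_m/\varepsilon)^{1/2m}\big\rceil,\qquad\alpha=3C_mL\mu\lambda^2/\varepsilon . \tag{S9}$$

Then $\alpha\ge2\mu\lambda$, and each term of the error bound in Eq. (3) is at most $\varepsilon/3$. The cost is at most a constant depending on $m$ times $\mu^6\varepsilon^{-6-3/(2m)}$. Choosing $3/(2m)\le\eta$ proves Theorem 1. ∎

## III. Lower bound on the pump cost

In this section constants depend only on $M$, and $o(1)$ refers to $\mu=\kappa/g\to\infty$, uniformly over molecules and protocols. We assume $\varepsilon\le0.1$ and $N\le\mu^6$, since otherwise Eq. (5) already holds.

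### A. Duration of the protocol

Waiting reduces $\langle\hat E\rangle$ at the rate $2\kappa$. A passive operation that injects $n$ photons raises it by at most $2n$. Hence $\langle\hat E\rangle\le2N+2$ at all times.

Consider windows of length $T_0=\ln[\mu(N+1)]/(2\kappa)$ that do not contain the arrival of the signal. Call a window *quiet* if at most $1/\mu$ photons are injected in it. At the end of a quiet window $\langle\hat E\rangle\le4/\mu$, so the state is within trace distance $2/\sqrt\mu$ of the vacuum. Among any $\lfloor\mu N\rfloor+1$ disjoint windows, one is quiet.

A quiet window after the arrival would make all outputs agree to within $4/\sqrt\mu$, which contradicts $\varepsilon\le0.1$. A quiet window before the arrival lets us restart from the vacuum at its end, changing the error by $o(1)$. For large $\mu$, we may therefore assume a total duration

$$T\le2(\mu N+1)T_0\le\mu^8/\kappa . \tag{S10}$$

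### B. Wigner equation and wave packets

Let $z\in\mathbb R^{2M}$ collect the quadratures, so that the vacuum has covariance $I/2$. Since $H$ is cubic, the Moyal series terminates, and Eq. (1) is exactly

$$\partial_tW=-\nabla\cdot\big[(-\kappa z+Q(z))W\big]+\frac\kappa2\nabla^2W+\mathcal C(\nabla)W. \tag{S11}$$

Here $Q$ is the classical Hamiltonian vector field, which is homogeneous quadratic, and $\mathcal C$ is a homogeneous cubic polynomial. Their coefficients are real and bounded by $Cg$. The field $Q$ conserves

$$E(z)=\tfrac12\sum_jw_j(x_j^2+p_j^2),\qquad\tfrac12|z|^2\le E(z)\le|z|^2 .$$

A passive operation that injects $n$ photons acts on Wigner functions as the random map $z\to Kz+f+\xi$. The noise $\xi$ is centered Gaussian with covariance $(I-KK^T)/2$. Because the underlying unitary preserves each band,

$$\|K\|\le1,\qquad E(Kz+f)\le E(z)+2n . \tag{S12}$$

Let $\Pi^{(s)}_z$ be the operator whose Wigner function is the normalized Gaussian with center $z$ and covariance $sI$. For $s<1/2$ it is not positive, and we use it only as a basis element. It is a displaced product of the operators $(1-\gamma)\gamma^{a_j^\dagger a_j}$, with $\gamma=(2s-1)/(2s+1)$. Summing the geometric series gives

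$$\|\Pi^{(s)}_z\|_1=(2s)^{-M}. \tag{S13}$$

We fix the parameters

$$\ell=\lceil(2M+11)\ln\mu\rceil,\qquad\sigma=\frac{2592\,C_1\ell^{3/2}}{\mu},\qquad\tau=\frac{4\sigma^2}\kappa,$$

$$q=\frac{6\sqrt\ell}{\sigma},\qquad r_0=\sqrt{18\ell},\qquad R=\frac{\mu}{16C_2\sigma^2}. \tag{S14}$$

The constant $C_2\ge1$ is chosen so that the Jacobian obeys $\|Q'(z)\|\le C_2g|z|$. The constant $C_1\ge1$ is that of Eq. (S22) below. With $\Gamma=C_2gR$, these choices give

$$\Gamma\tau=\tfrac14,\qquad C_1gq^3\tau=\tfrac13 . \tag{S15}$$

For large $\mu$ we also have $\ell\ge2M$, $q\ge6\ell$ and $\mu^{-2}\le\sigma^2\le1/8$. We abbreviate $\Pi_z=\Pi_z^{(\sigma^2)}$.

### C. Gaussians with polynomial corrections

For a polynomial $P$ on $\mathbb C^{2M}$, let $\|P\|_s=\max_{|k|\le s}|P(k)|$. If $\deg P\le d$, the maximum principle on complex lines through the origin gives

$$|P(k)|\le\|P\|_s\,(|k|/s)^d\qquad(|k|\ge s). \tag{S16}$$

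If also $d\le s$, Cauchy's estimate on a disc of unit radius gives

$$\|\partial_iP\|_s\le(1+1/s)^d\|P\|_s\le e\|P\|_s . \tag{S17}$$

Our Fourier convention is $\hat G(k)=\int G(y)e^{-ik\cdot y}dy$.

**Lemma 1.** *Let $\hat G(k)=P(k)e^{-k\cdot\Sigma k/2}$, with $\deg P\le6\ell$ and $(\sigma^2/2)I\le\Sigma\le I$. Then $\|G\|_{L^1}\le2\|P\|_q$. If moreover $G$ is real, $P(0)=1$ and $\|P-1\|_q\le1/2$, then $G$ is within $3e^{-2\ell}$ in $L^1$ of a probability density supported in $|y|\le r_0$.*

*Proof.* Put $y=\Sigma^{1/2}u$, and let $\phi_\Sigma$ be the centered Gaussian density of covariance $\Sigma$. Shifting the contour in the inverse Fourier transform gives

$$G(y)=\phi_\Sigma(y)\;\mathbb E_{u'}P\big(\Sigma^{-1/2}(u'+iu)\big), \tag{S18}$$

where $u'$ is a standard Gaussian vector. Under $\phi_\Sigma$, the vector $u$ is also standard Gaussian. Thus $r^2=|u|^2+|u'|^2$ is chi-squared with $4M$ degrees of freedom. The argument of $P$ has modulus at most $\sqrt2\,r/\sigma=qr/r_0$.

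The event $r\le r_0$ contributes at most $\|P\|_q$ to the $L^1$ norm. By Eq. (S16), its complement contributes at most $\|P\|_q$ times

$$\mathbb E\,(r/r_0)^{6\ell}\le\left(\frac{4M+6\ell}{18\ell}\right)^{3\ell}\le\left(\frac49\right)^{3\ell}\le e^{-2\ell}. \tag{S19}$$

This proves the first claim.

For the second claim, take the real part of Eq. (S18). On the event $r\le r_0$ we have $\mathrm{Re}\,P\ge1/2$ and $|y|\le r_0$, so this event contributes a nonnegative function with the required support. The remainder has $L^1$ norm at most $\frac32e^{-2\ell}$. Since $\int G=1$, normalizing the nonnegative part changes it by at most the same amount. ∎

### D. Evolution over one time step

Consider an interval $[0,\tau]$ containing any number of passive operations. Let $\zeta(t)$ be the noiseless classical trajectory starting at $z$. It obeys $\dot\zeta=-\kappa\zeta+Q(\zeta)$, with jumps $\zeta\to K\zeta+f$.

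**Lemma 2.** *If $|\zeta(t)|\le R$ throughout the interval, the exact evolution maps $\Pi_z$ to $\int p(z'|z)\,\Pi_{z'}\,dz'$, up to a trace-norm error $C\sigma^{-2M}e^{-\ell}$. Here $p(\cdot|z)$ is a probability density supported in $|z'-\zeta(\tau)|\le r_0$.*

*Proof.* In the coordinate $y$ measured from $\zeta(t)$, the drift in Eq. (S11) is $Ay+Q(y)$, where $A=-\kappa I+Q'(\zeta)$ and $\|Q'(\zeta)\|\le\Gamma$.

*Covariance.* Define $V(t)$ by $V(0)=\sigma^2I$ and $\dot V=AV+VA^T+\kappa I$, with jumps $V\to KVK^T+(I-KK^T)/2$. We claim that

$$v_-I\le V\le v_+I,\qquad v_-=\sigma^2+\frac{\kappa t}4,\quad v_+=\frac{e^{2\Gamma t}}2 . \tag{S20}$$

Both $Y=V-v_-I$ and $Y=v_+I-V$ start positive semidefinite and obey an equation $\dot Y=AY+YA^T+D$. In the first case, $v_-\le2\sigma^2\le1/4$ and $\Gamma=\kappa/(16\sigma^2)$ give

$$D\ge(1-2v_-)\kappa-2\Gamma v_--\kappa/4\ge0 .$$

In the second case $D\ge(2v_+-1)\kappa\ge0$. At a jump, $Y\to KYK^T+|v_\pm-\frac12|(I-KK^T)$. So $Y$ stays positive semidefinite, which proves the claim. In particular, $\sigma^2I\le V(t)\le I$ and $V(\tau)\ge2\sigma^2I$.

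*Expansion.* Write the Fourier transform of the Wigner function in $y$ as $P(t,k)e^{-k\cdot Vk/2}$. Equation (S11) becomes

$$\partial_tP=k\cdot A\nabla_kP+\mathcal NP,\qquad\mathcal N=-ik\cdot Q(i\nabla_k-iVk)+\mathcal C(ik), \tag{S21}$$

with jumps $P(k)\to P(K^Tk)$. The operator $\mathcal N$ raises the degree by at most three, and $\mathcal NP$ vanishes at $k=0$. By Eq. (S17) and $\|V\|\le1$, there is a constant $C_1$, depending only on $M$, such that

$$\|\mathcal NP\|_s\le C_1gq^3\|P\|_s\qquad(q\le s\le2q,\ \deg P\le3\ell). \tag{S22}$$

Let $\Phi(t,s)$ be the propagator of $\dot y=Ay$, including the jumps $K$. It obeys $\|\Phi(t,s)\|\le e^{\Gamma(t-s)}$. Define

$$P_0=1,\qquad P_{j+1}(t,k)=\int_0^t(\mathcal NP_j)\big(s,\Phi(t,s)^Tk\big)\,ds . \tag{S23}$$

Then $\deg P_j\le3j$. The radius $q(t)=qe^{\Gamma(\tau-t)}$ lies in $[q,2q]$, and $\Phi(t,s)^T$ maps the ball of radius $q(t)$ into the ball of radius $q(s)$. Induction with Eqs. (S15) and (S22) gives

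$$\|P_j(t)\|_{q(t)}\le\frac1{j!}\left(\frac t{3\tau}\right)^j\qquad(j\le\ell). \tag{S24}$$

The sum $P=\sum_{j=0}^\ell P_j$ satisfies the jump conditions exactly. It solves Eq. (S21) up to the residual $\mathcal NP_\ell$, which has degree at most $6\ell$ and obeys

$$\int_0^\tau\|\mathcal NP_\ell\|_q\,dt\le\frac{3^{-\ell-1}}{(\ell+1)!}\le e^{-\ell}.$$

*Truncation error.* Split $V=(\sigma^2/2)I+\Sigma$. The residual operator is then an integral of the packets $\Pi^{(\sigma^2/2)}_{\zeta+y}$ against a function $G(y)$ of the form in Lemma 1. By Eq. (S13), its trace norm is at most $2\sigma^{-2M}\|\mathcal NP_\ell\|_q$. Equation (S1) bounds the truncation error by $2\sigma^{-2M}e^{-\ell}$.

*Positivity.* At $t=\tau$, split instead $V=\sigma^2I+\Sigma$, so that $\Sigma\ge\sigma^2I$. The approximate operator is $\int G(y)\,\Pi_{\zeta(\tau)+y}\,dy$. The function $G$ is real, because each term of Eq. (S11) is real. We also have $P(0)=1$ and $\|P-1\|_q\le e^{1/3}-1<1/2$. Lemma 1 replaces $G$ by a probability density, at a further trace-norm error of at most $3\sigma^{-2M}e^{-2\ell}$. ∎

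### E. Evolution over the whole protocol

Assume from now on that

$$N\le R^2/24 . \tag{S25}$$

Divide the protocol into steps of length $\tau$, with the arrival of the signal at a step boundary. To complete the first step we prepend idle vacuum, which changes nothing. To complete the last step we empty all modes other than the outputs and wait. Applying Eq. (S1) to the ideal output shows that this adds $O[(g+\kappa)\tau]=o(1)$ to the error. By Eq. (S10), there are at most $\mu^{10}+2$ steps.

The initial vacuum is a mixture of the $\Pi_z$, with a Gaussian density of covariance $(\frac12-\sigma^2)I$. A fixed Hermitian two-qubit input $X$ is an integral of two-mode packets against a signed density $\nu_X$, given by

$$\hat\nu_X(k)=\hat W_X(k)\,e^{\sigma^2|k|^2/2}.$$

This density is a polynomial times a Gaussian, with coefficients continuous at $\sigma=0$. Dominated convergence gives $\|\nu_X\|_{L^1}=\|W_X\|_{L^1}+o(1)$. We restrict both densities to $|z|\le\mu$, at a trace-norm error $O(\sigma^{-2M}e^{-\mu^2/2})$. Packets factorize over modes, so the arrival of the signal simply replaces two pairs of coordinates by coordinates distributed according to $\nu_X$.

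We next check the hypothesis of Lemma 2. Let $E_i$ be the energy of a packet center at the start of step $i$, and let $N_i$ be the number of photons injected in that step. By Eq. (S12),

$$E(\zeta(t))\le E_i+2N_i,\qquad E(\zeta(\tau))\le e^{-2\kappa\tau}E_i+2N_i .$$

The next center differs from $\zeta(\tau)$ by some $y$ with $|y|\le r_0$. We use $E(\zeta+y)\le(1+\kappa\tau)E(\zeta)+(1+1/\kappa\tau)E(y)$ and $\kappa\tau\le1$ to obtain

$$E_{i+1}\le e^{-\kappa\tau}E_i+4N_i+\frac{2r_0^2}{\kappa\tau}. \tag{S26}$$

The initial state and the arrival each add at most $\mu^2$. Summing the recursion gives

$$E_i\le4N+2\mu^2+\frac{4r_0^2}{(\kappa\tau)^2}=4N+O(\mu^4).$$

Hence $|\zeta(t)|^2\le12N+O(\mu^4)$. Since $R^2$ is a constant times $\mu^6/\ell^6$, Eq. (S25) gives $|\zeta(t)|\le R$ for large $\mu$. Lemma 2 thus applies to every packet at every step.

The accumulated trace-norm error is at most $C\mu^{10}\sigma^{-2M}e^{-\ell}\le C/\mu$. The probability kernels $p(z'|z)$ do not increase the $L^1$ norm of a signed density. The final operator for the input $X$ is therefore

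$$\mathcal E(X)=\int\nu(z)\,\Pi_z\,dz+o(1),\qquad\|\nu\|_{L^1}\le\|W_X\|_{L^1}+o(1), \tag{S27}$$

where the first $o(1)$ is in trace norm.

### F. Gate error and proof of Theorem 2

Take $X=\sigma_x\otimes\sigma_z$, with the Pauli operators defined in the basis $|0\rangle,|1\rangle$. Let $O=\mathrm{sgn}\,x$ act on the first output mode. The position marginal of each packet is a probability density, so $|\mathrm{tr}(O\,\Pi_z)|\le1$.

The single-mode Wigner functions and their norms are

$$W_{\sigma_x}=\frac{2\sqrt2}\pi\,x\,e^{-x^2-p^2},\qquad\|W_{\sigma_x}\|_{L^1}=2\sqrt{2/\pi},$$

$$W_{\sigma_z}=\frac2\pi(1-x^2-p^2)\,e^{-x^2-p^2},\qquad\|W_{\sigma_z}\|_{L^1}=4/e .$$

Equation (S27) then gives

$$|\mathrm{tr}[O\,\mathcal E(X)]|\le\frac8e\sqrt{\frac2\pi}+o(1). \tag{S28}$$

The ideal gate maps $X$ to $\sigma_x\otimes I$. Since $\langle0|\mathrm{sgn}\,x|1\rangle=\sqrt{2/\pi}$, the ideal value of the same trace is $4\sqrt{2/\pi}$.

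The operator $X$ is a signed sum of four pure product states. The output of each is within $2\varepsilon+o(1)$ of its target in trace norm, and $\|O\|=1$. The actual and ideal traces thus differ by at most $8\varepsilon+o(1)$, so that

$$\varepsilon\ge\frac{1-2/e}{\sqrt{2\pi}}-o(1)>0.105-o(1). \tag{S29}$$

For large $\mu$ this contradicts $\varepsilon\le0.1$. Assumption (S25) must therefore fail, and

$$N>R^2/24\ge c_M\,\mu^6/\ln^6\mu .$$

This proves Theorem 2. ∎

### G. Squeezed pump pulses

Suppose that each operation instead injects fresh modes in a Gaussian state with covariance between $I/(2S)$ and $SI/2$, for a fixed $S\ge1$. All their photons count toward $N$. Section III A and Eq. (S12) are unchanged.

The noise covariance of a jump now lies between $(I-KK^T)/(2S)$ and $S(I-KK^T)/2$. Once $4\sigma^2\le1/S$, Eq. (S20) holds with $v_+$ multiplied by $S$. The support radius in Lemmas 1 and 2 becomes $\sqrt S\,r_0$, and $C_1$ acquires a dependence on $S$. The rest of the proof is the same, so Theorem 2 holds with constants that depend on $M$ and $S$.
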